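\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{Non-trivial Berge Cycles versus Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\B_k^r$ be the family of $r$-uniform Berge $k$-cycles whose edges have no common vertex. We prove that for all $r,k\ge 3$,
\[ R(t,\B_k^r)=O\Bigl(\bigl(t^k/(\log t)^{\lfloor k/2\rfloor}\bigr)^{1/(k-1)}\Bigr). \]
Nie and Verstra\"ete conjectured the bound $t^{k/(k-1)+o(1)}$ and proved it for $r=3$ and even $k$. Our bound is tight up to a constant factor if an unbalanced form of the girth conjecture holds. We also prove, with no hypothesis, that $R(t,\B_4^r)=t^{4/3+o(1)}$ for every $r\ge3$. This gives the lower bound for loose $4$-cycles conjectured by Kostochka, Mubayi and Verstra\"ete.
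\end{abstract}

\section{Introduction}

For a family $\mathcal F$ of $r$-graphs, $R(t,\mathcal F)$ is the least $n$ for which every $\mathcal F$-free $r$-graph on $n$ vertices has an independent set of size $t$. A {\em Berge $k$-cycle} consists of distinct edges $e_1,\dots,e_k$ and distinct vertices $v_1,\dots,v_k$ with $v_i,v_{i+1}\in e_i$, indices modulo $k$. It is {\em non-trivial} if no vertex lies in all $k$ edges. We write $\B_k^r$ for the family of non-trivial $r$-uniform Berge $k$-cycles.

\medskip

For $r=2$ these are the cycle-complete Ramsey numbers. The model result is $R(t,C_3)=\Theta(t^2/\log t)$, due to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{K}. For $r\ge3$, the most studied member of $\B_k^r$ is the {\em loose cycle} $C_k^r$, obtained from a graph $k$-cycle by adding $r-2$ new vertices to each edge. Clearly $R(t,\B_k^r)\le R(t,C_k^r)$. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} made the following conjecture and proved it for $k=3$.

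\begin{conjecture}\label{conj:loose}
If $r,k\ge3$, then $R(t,C_k^r)=t^{k/(k-1)+o(1)}$.
\end{conjecture}

Basu, Dhawan and Methuku~\cite{BDM} recently obtained $R(t,C_3^r)=O(t^{3/2}/\sqrt{\log\log t})$. Upper bounds for longer loose cycles, with exponents larger than $k/(k-1)$, are due to Collier-Cartaino, Graber and Jiang~\cite{CGJ} and M\'eroueh~\cite{M}. Nie and Verstra\"ete~\cite{NV} reached the conjectured exponent for non-trivial Berge cycles in triple systems: for even $k\ge6$ and large $t$,
\begin{equation}\label{eq:NV}
R(t,\B_k^3)\le t^{\frac{k}{k-1}+\frac{4}{\sqrt{\log t}}}.
\end{equation}
They conjectured that neither the parity nor the uniformity matters.

\begin{conjecture}\label{conj:berge}
If $r,k\ge3$, then $R(t,\B_k^r)\le t^{k/(k-1)+o(1)}$.
\end{conjecture}

Our main result proves Conjecture~\ref{conj:berge} and replaces the loss in (\ref{eq:NV}) by a gain of a power of $\log t$.

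\begin{thm}\label{thm:upper}
For all $r,k\ge3$ there is a constant $C$ such that for all $t\ge2$,
\[ R(t,\B_k^r)\le C\left(\frac{t^k}{(\log t)^{\lfloor k/2\rfloor}}\right)^{\frac1{k-1}}. \]
\end{thm}

The bound is of order $(t/\sqrt{\log t})^{k/(k-1)}$ for even $k$, and $t^{k/(k-1)}/\sqrt{\log t}$ for odd $k$.

\medskip

In the other direction, it is shown in~\cite{NV} that $R(t,\B_k^r)=\Omega((t/\log t)^{k/(k-1)})$, provided there are $n$-vertex graphs of girth more than $2k$ with $\Omega(n^{1+1/k})$ edges. The existence of such graphs is the girth conjecture~\cite{ES}, which is known for $k\in\{2,3,5\}$. A slightly unbalanced version of this hypothesis gives exactly the logarithm in Theorem~\ref{thm:upper}.

\begin{thm}\label{thm:cond}
Let $r,k\ge3$. Suppose that for all large $s$ there is a bipartite graph of girth more than $2k$, with parts $X$ and $Y$, in which all degrees in $X$ equal $s$, all degrees in $Y$ equal some $D\ge 3s\log s$, and $|Y|=O(s^k(\log s)^{\lfloor k/2\rfloor})$. Then Theorem~\ref{thm:upper} is tight up to the value of $C$.
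\end{thm}

Counting the vertices at distance $k$ from a given vertex shows that every graph with this girth and these degrees has $|Y|=\Omega(s^k(\log s)^{\lfloor k/2\rfloor})$. So the hypothesis, like the girth conjecture, says that the Moore bound is attained up to a constant factor.

\medskip

The first open case of the girth conjecture is $k=4$, and there the unconditional lower bound from~\cite{NV} is $t^{5/4-o(1)}$. We determine the exponent in this case without using the girth conjecture.

\begin{thm}\label{thm:four}
For every $r\ge3$,
\[ R(t,\B_4^r)=t^{4/3+o(1)}. \]
\end{thm}

In particular $R(t,C_4^r)\ge t^{4/3-o(1)}$, which is the lower bound in Conjecture~\ref{conj:loose} for $k=4$. Together with the bound $R(t,C_4^3)\le t^{4/3+o(1)}$ quoted in~\cite[Section 1]{NV}, this settles that conjecture for the $3$-uniform loose $4$-cycle.

\medskip

The logarithm in Theorem~\ref{thm:upper} comes from a result on independent sets. A hypergraph is {\em Helly} if every family of pairwise intersecting edges has a common vertex.

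\begin{thm}\label{thm:helly}
For every $r\ge2$ there is a positive integer $A$ with the following property. Let $F$ be an $n$-vertex Helly hypergraph whose edges have sizes between $2$ and $r$, and let $m$ be an integer with $A\alpha(F)\le m\le n/A$. Then the expected number of edges inside a uniformly random set of $m$ vertices is at least $(m/A)\log(n/m)$.
\end{thm}

Thus a Helly $r$-graph of average degree $d\ge2$ has an independent set of size $\Omega(n(\log d/d)^{1/(r-1)})$. This was known for uncrowded hypergraphs~\cite{AKPSS}, and more generally for the triangle-free hypergraphs of Cooper and Mubayi~\cite{CM} and Li and Postle~\cite{LP}. Those hypergraphs are Helly, but so is a full star, which has many triangles. We need to allow stars, since the examples in Theorem~\ref{thm:cond} are made of them.

\medskip

Sections~\ref{sec:cond} and~\ref{sec:four} contain the two constructions. In Section~\ref{sec:helly} we prove Theorem~\ref{thm:helly} and use it to find a subgraph with large degrees and small codegrees. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}.

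\medskip

{\bf Notation and terminology.} We write $|H|$ for the number of edges of a hypergraph $H$, $\alpha(H)$ for its independence number, and $H[W]$ for the subgraph induced by $W$. The number of edges containing a set $S$ is $d_H(S)$; for a pair this is its {\em codegree}. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. Logarithms are natural. Implicit constants depend only on $r$ and $k$ unless stated otherwise. We use Harris's inequality~\cite{H}: decreasing functions of independent Bernoulli variables are non-negatively correlated.

\section{Proof of Theorem~\ref{thm:cond}}\label{sec:cond}

We use the random star construction of~\cite{KMV,NV}, with one star in each neighborhood. Take the given graph and let $n=|Y|$, so that $|X|=nD/s$. For each $x\in X$ independently, choose a uniformly random center in $N(x)$. Let $H$ be the $r$-graph on $Y$ consisting of all $r$-subsets of $N(x)$ that contain its center, for all $x\in X$. By the girth condition, the edges of a Berge $k$-cycle all come from the same $x$. They share its center, so $H$ is $\B_k^r$-free.

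Let $I\subset Y$ have size $m=\lceil 2rn/s\rceil$, and let $s_x=|I\cap N(x)|$. If $I$ is independent, then it misses the center of every $N(x)$ with $s_x\ge r$. This has probability at most
\[ \exp\Bigl(-\sum_{x\in X}\frac{s_x-r}{s}\Bigr)=\exp\Bigl(-\frac{Dm-r|X|}{s}\Bigr)\le \exp\Bigl(-\frac{Dm}{2s}\Bigr)\le s^{-3m/2}. \]
There are at most $(en/m)^m\le s^m$ sets $I$. So for some choice of the centers,
\[ \alpha(H)<2rn/s\le C's^{k-1}(\log s)^{\lfloor k/2\rfloor}, \]
where $C'$ does not depend on $s$. Given large $t$, take the largest $s$ for which the right side is at most $t$. The union of $\lfloor ts/(2rn)\rfloor$ disjoint copies of $H$ has independence number less than $t$ and at least $ts/(4r)$ vertices. Since $s$ is of order $(t/(\log t)^{\lfloor k/2\rfloor})^{1/(k-1)}$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

We place stars on the lines of a geometry whose incidence graph has the right density but has many $8$-cycles. These cycles satisfy two linear relations, and we thin out the stars so that the relations cannot both hold.

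Let $q$ be an odd prime power. The Lazebnik--Ustimenko graph $D(4,q)$~\cite{LU} has {\em points} $(p_1,\dots,p_4)\in\mathbb F_q^4$ and {\em lines} $[l_1,\dots,l_4]\in\mathbb F_q^4$, which are incident when
\[ p_2+l_2=p_1l_1,\qquad p_3+l_3=p_1l_2,\qquad p_4+l_4=p_2l_1. \]
Call $p_1$ the {\em label} of the point and $l_1$ the {\em label} of the line. Each line has exactly one point with each label, and each point is on exactly one line with each label.

Moorhouse, Sun and Williford~\cite{MSW} proved that the eigenvalues $\pm q$ of this graph are simple, and that all others have absolute value at most $2\sqrt q$. If no line of a set $M$ meets a set $U$ of points, the expander mixing lemma therefore gives $|U||M|/q^3\le2\sqrt{q|U||M|}$, that is,
\begin{equation}\label{eq:mix}
|U||M|\le 4q^7.
\end{equation}

The octagons of this graph were studied, in other coordinates, by Verstra\"ete and Williford~\cite{VWd}. We derive the property that we need directly.

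\begin{lem}\label{lem:oct}
Let $P_1L_1\dots P_mL_mP_1$ be a closed walk in $D(4,q)$, where $2\le m\le4$, the $P_i$ are points, and $P_i\ne P_{i+1}$ and $L_i\ne L_{i+1}$ for all $i$ modulo $m$. Let $a_i$ and $b_i$ be the labels of $P_i$ and $L_i$. Then $m=4$ and
\[ a_1+a_3=a_2+a_4,\qquad b_1+b_3=b_2+b_4. \]
\end{lem}

\begin{proof}
For an incident point and line,
\[ p_1l_1=p_2+l_2,\qquad p_1^2l_1=(p_3+p_1p_2)+l_3,\qquad p_1l_1^2=p_4+(l_4+l_1l_2). \]
Each right side is a function of the point plus a function of the line. So the alternating sum of each left side around the walk is zero. With $u_i=a_{i+1}-a_i\ne0$, we obtain
\begin{equation}\label{eq:mom}
\sum u_i=\sum u_ib_i=\sum u_ib_i^2=\sum (a_i+a_{i+1})u_ib_i=0.
\end{equation}
Consecutive $b_i$ are distinct. If $m\le3$, then all $b_i$ are distinct, and the first three equations force $u_i=0$ by the Vandermonde determinant. Hence $m=4$.

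The three monomials above form a set that is symmetric in points and lines, so it suffices to prove $\sum(-1)^ib_i=0$. If $a_1=a_3$ and $a_2=a_4$, this follows from $\sum u_ib_i=0$. Otherwise, rotating the indices, assume $a_1\ne a_3$. Adding a constant to all $b_i$ affects neither (\ref{eq:mom}) nor the conclusion. As $u_1+u_2\ne0$, we may thus assume $u_1b_1+u_2b_2=0$, and then also $u_3b_3+u_4b_4=0$. The last equation of (\ref{eq:mom}) becomes
\[ (a_1-a_3)(u_1b_1-u_3b_3)=0. \]
Therefore $u_ib_i=(-1)^i\kappa$ for some $\kappa$, and $\kappa\ne0$ since $b_1\ne b_2$. Finally, $0=\sum u_ib_i^2=\kappa\sum(-1)^ib_i$.
\end{proof}

We also use the simplest case of the Ramsey property of semi-algebraic relations~\cite{APPRS}.

\begin{lem}\label{lem:sign}
Let $f$ be a real function on disjoint finite sets $U$ and $W$. There are $U'\subset U$ and $W'\subset W$ with $|U'|\ge|U|/4$ and $|W'|\ge|W|/4$ such that $f(u)-f(w)$ has the same sign in $\{-,0,+\}$ for all $u\in U'$ and $w\in W'$.
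\end{lem}

\begin{proof}
Compare the medians of $f$ on the two sets. After possibly exchanging $U$ and $W$, there is a number $\mu$ such that $f\le\mu$ on at least half of $U$ and $f\ge\mu$ on at least half of $W$. Split each of these subsets according to whether $f=\mu$, and keep the larger part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound fix $d\ge3$; constants in this proof may depend on $d$ and $r$. Let $p$ be a large prime and $q=p^d$, and identify the additive group of $\mathbb F_q$ with $\mathbb Z_p^d$.

\medskip

{\bf The construction.} As in Behrend's construction~\cite{B}, the pigeonhole principle gives a set $\Sigma\subset\{0,\dots,(p-1)/2\}^d$ of $s=\lfloor p^{d-2}/(2^dd)\rfloor$ integer vectors of equal Euclidean length. The {\em type} of a pair of distinct $a,a'\in\Sigma$ is the vector of signs of the coordinates of $a-a'\in\mathbb Z^d$, taken up to negation. There are $K=(3^d-1)/2$ possible types.

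Assign to the types pairwise disjoint intervals in $\{0,\dots,(p-1)/2\}$, each with at least $p/(3K)$ elements. A line has type $\gamma$ if the first coordinate of its label lies in the interval assigned to $\gamma$. There are at least $q^4/(3K)$ lines of each type, and we ignore lines with no type.

The vertices of $H$ are the $sq^3$ points with label in $\Sigma$. Each line contains $s$ vertices, and we choose one of them as its center, uniformly and independently. For each line $L$, an $r$-set of vertices on $L$ is an edge of $H$ if it contains the center of $L$ and every pair of its labels has the type of $L$.

\medskip

{\bf $H$ is $\B_4^r$-free.} Consider a non-trivial Berge cycle with vertices $P_1,\dots,P_4$, whose edges come from lines $L_1,\dots,L_4$. These lines are not all equal, since the edges on one line share its center. Merging equal consecutive lines gives a walk as in Lemma~\ref{lem:oct}. Hence no merging occurs, and the labels satisfy $a_1+a_3=a_2+a_4$ and $b_1+b_3=b_2+b_4$.

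The coordinates of the $a_i$ are less than $p/2$, so the first relation holds in $\mathbb Z^d$. Let $u=a_2-a_1=a_3-a_4$ and $w=a_4-a_1=a_3-a_2$. These vectors are non-zero, and
\[ 2\langle u,w\rangle=|a_1|^2+|a_3|^2-|a_2|^2-|a_4|^2=0. \]
Non-zero orthogonal vectors cannot have equal or opposite sign vectors. Thus $L_1$ and $L_3$ have one type, and $L_2$ and $L_4$ have a different type. On the other hand, the first coordinates $\beta_i$ of the $b_i$ satisfy $(\beta_1+\beta_3)/2=(\beta_2+\beta_4)/2$ as real numbers. This is impossible, because $\beta_1,\beta_3$ lie in one interval and $\beta_2,\beta_4$ lie in a disjoint interval.

\medskip

{\bf Independent sets.} Choose $N$ so that every $K$-coloring of the pairs of an $N$-set has a monochromatic $r$-set. Let $\eta=4^{-dN}/(2N)$, fix an integer $C\ge 24rK/\eta$, and let $t=Cq^3$.

Fix a set $I$ of $t$ vertices. Each label is carried by $q^3\le t/(2N)$ points. Grouping labels greedily, we find $N$ subsets of $I$, each of size at least $t/(2N)$, no two of which share a label. Apply Lemma~\ref{lem:sign} to every pair of these subsets and each of the $d$ coordinates of the label. The subsets still have size at least $\eta t$, and between any two of them all pairs of labels have the same type. By the choice of $N$, there are $r$ of them, say $U_1,\dots,U_r$, for which this is always the same type $\gamma$. These choices do not depend on the centers.

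By (\ref{eq:mix}), at most $4rq^7/(\eta t)\le q^4/(6K)$ lines miss some $U_i$. So at least $q^4/(6K)$ lines of type $\gamma$ meet every $U_i$. If one of these lines has its center in $U_1$, then $I$ contains an edge. As $s\le q/p^2$,
\[ \P(I\text{ is independent})\le(1-1/s)^{q^4/(6K)}\le\exp\bigl(-p^2q^3/(6K)\bigr). \]
There are at most $q^{4t}=\exp(4Cdq^3\log p)$ sets $I$. For large $p$, some choice of the centers therefore gives $\alpha(H)<t$, and so
\[ R(Cq^3,\B_4^r)>sq^3=\Omega(q^{4-2/d}). \]
By Bertrand's postulate and monotonicity, $R(t,\B_4^r)=\Omega(t^{4/3-2/(3d)})$ for all large $t$. Since $d$ is arbitrary, the proof is complete.
\end{proof}

\section{The Helly property, codegrees and independent sets}\label{sec:helly}

We begin with two lemmas needed for Theorem~\ref{thm:helly}.

\begin{lem}\label{lem:trans}
Let $v$ be a vertex of a Helly hypergraph whose edges have size at least two. There is a set $B$ of vertices, with $v\notin B$, that meets every edge containing $v$ and has at most one vertex in each edge not containing $v$.
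\end{lem}

\begin{proof}
Let $B$ be a smallest set that avoids $v$ and meets every edge containing $v$. Suppose an edge $g$ with $v\notin g$ contains distinct $a,b\in B$. Then $g$ and the edges containing $\{v,a\}$ or $\{v,b\}$ are pairwise intersecting, so they have a common vertex $c\ne v$. Replacing $a$ and $b$ by $c$ contradicts the choice of $B$.
\end{proof}

\begin{lem}\label{lem:prod}
Let $J$ be a random subset of a finite set $B$, containing each $x$ independently with probability $\pi_x\le1/2$. Given a finite list of non-empty subsets of $B$ of size at most $r$, with repetitions allowed, let $\tau$ be the number of them contained in $J$. Then
\[ \P(\tau=0)\ge(\E\,2^{-\tau})^K,\qquad\text{where } K=\binom{4r}{r}. \]
\end{lem}

\begin{proof}
Call a set {\em free} if it contains no member of the list. Form $J'$ by deleting each element of $J$ independently with probability $1/2$. Given $J$, there are at most $\tau$ elements whose deletion makes it free. Hence $\rho:=\P(J'\text{ is free})\ge\E\,2^{-\tau}$.

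Let $J_1,\dots,J_{4r}$ be independent random sets, each containing each $x$ independently with probability $\pi_x/(2r)$. The union of any $r$ of them contains $x$ with probability at most $\pi_x/2$, so it is free with probability at least $\rho$. By Harris's inequality, all $K$ such unions are free with probability at least $\rho^K$. In that event the union of all the $J_i$ is free. This union contains $x$ with probability at least $1-e^{-2\pi_x}\ge\pi_x$, so $J$ is also free with probability at least $\rho^K$.
\end{proof}

As in Shearer's method~\cite{S}, we examine a random independent set near one vertex. The idea of penalizing independent sets that contain parts of many edges is due to Verstra\"ete and Wilson~\cite{VW}. Here the penalty is defined by a second set $Y$, and we follow the partition function as $Y$ grows.

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Write $e(S)=|F[S]|$. For a set $Y$ of vertices, define
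\[ Z(Y)=\sum_{I\text{ independent}}2^{-e(I\cup Y)}, \]
and let $\P_Y$ give each independent set $I$ probability $2^{-e(I\cup Y)}/Z(Y)$. With $K$ as in Lemma~\ref{lem:prod}, we claim that for every $v\notin Y$,
\begin{equation}\label{eq:step}
\frac{Z(Y+v)}{Z(Y)}\le 2\,\P_Y(v\in I)^{1/(K+1)}.
\end{equation}

Let $\pi=\P_Y(v\in I)$, and let $\E_0$ denote expectation conditional on $v\notin I$. Among the edges $f$ containing $v$, let $\sigma$ count those with $f-v\subset I\cup Y$, and let $\tau\le\sigma$ count those with $f-v\subset I$. From the definitions,
\begin{equation}\label{eq:two}
\frac{Z(Y+v)}{Z(Y)}=\pi+(1-\pi)\,\E_0[2^{-\sigma}],\qquad \pi=(1-\pi)\,\E_0[2^{-\sigma}\mathbf 1_{\tau=0}].
\end{equation}

Take $B$ from Lemma~\ref{lem:trans}, and let $\E_1$ denote expectation conditional on $v\notin I$ and on $I\setminus B$. Since $v\notin I\cup Y$, the edges containing $v$ affect neither the independence nor the weight of $I$. Every other edge has at most one vertex in $B$. So the events $x\in I$, for $x\in B$, are conditionally independent. Each has probability at most $1/2$, since adding a vertex never increases the weight. Moreover, $\tau$ counts the sets contained in $I\cap B$ from a fixed list of non-empty sets of the form $f\cap B$. Harris's inequality and Lemma~\ref{lem:prod} give
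\[ \E_1[2^{-\sigma}\mathbf 1_{\tau=0}]\ge\E_1[2^{-\sigma}]\,\E_1[2^{-\tau}]^K\ge\E_1[2^{-\sigma}]^{K+1}. \]
By Jensen's inequality and the second identity in (\ref{eq:two}), we get $\pi\ge((1-\pi)\E_0[2^{-\sigma}])^{K+1}$. The first identity now gives (\ref{eq:step}).

Let $L=\log(n/m)\ge\log A$, where $A$ is large. Build a random $m$-set $Y$ by adding uniformly random new vertices one at a time. At every step $\sum_v\P_Y(v\in I)\le\alpha(F)\le m/2$ and $|Y|\le n/2$, so the average of $\P_Y(v\in I)$ over $v\notin Y$ is at most $m/n$. By (\ref{eq:step}) and concavity of the logarithm, the final set satisfies
\[ \E\log Z(Y)\le\log Z(\emptyset)+m\log2-\frac{mL}{K+1}. \]
Independent sets have size at most $m/A$, so $\log Z(\emptyset)\le(m/A)\log(eAn/m)\le3mL/A$. The term $I=\emptyset$ shows that $\log Z(Y)\ge-e(Y)$. Therefore
\[ \E\,e(Y)\ge\frac{mL}{K+1}-\frac{3mL}{A}-m\log 2\ge\frac{mL}{A} \]
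when $A$ is large enough in terms of $r$.
\end{proof}

For the rest of this section and the next, $H$ is an $n$-vertex $\B_k^r$-free $r$-graph, $A$ is the constant from Theorem~\ref{thm:helly}, and
\begin{equation}\label{eq:q}
q=\left\lfloor\frac{n}{A\alpha(H)}\right\rfloor,\qquad\Lambda=\lfloor c_0\log q\rfloor,\qquad Q=\Lambda q^2.
\end{equation}
Here $c_0>0$ is a small constant, chosen in Lemma~\ref{lem:dense}. We assume that $q$ is large in terms of $r$, $k$ and $c_0$.

Let $H'$ be a maximal subgraph of $H$ subject to
\begin{equation}\label{eq:caps}
d_{H'}(v)\le\Lambda q^{r-1}\ \text{ for all vertices }v,\qquad d_{H'}(S)\le q^{r-|S|}\ \text{ for }2\le|S|\le r.
\end{equation}
Let $F$ be the hypergraph of all sets $S$ with $2\le|S|\le r$ and $d_{H'}(S)=q^{r-|S|}$. Saturated sets of this kind are familiar from balanced supersaturation~\cite{MS}; here they play the role of the sunflower kernels in~\cite{KMV,CGJ}. Double counting gives, for every non-empty set $S$,
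\begin{equation}\label{eq:Fdeg}
|\{f\in F: S\subset f,\ |f|=j\}|\le\frac{2^rd_{H'}(S)}{q^{r-j}}\le2^r\Lambda q^{j-|S|}.
\end{equation}

If $f\in F$, then a vertex outside $f$ lies in at most a $1/q$ fraction of the edges of $H'$ containing $f$. So any $k$ edges of $F$ can be extended to edges of $H'$, one at a time, using only new vertices. It follows that {\em $F$ has no non-trivial Berge $k$-cycle}.

We show next that $F$ is close to being Helly. An {\em obstruction} is a minimal family of pairwise intersecting edges with no common vertex. It has at least three edges. It has at most $r+1$, since it suffices to take one edge and, for each vertex of that edge, an edge missing it.

\begin{lem}\label{lem:obs}
The number of obstructions in $F$ with $j$ vertices is $O(\Lambda^{r+1}nq^{j-2})$.
\end{lem}

\begin{proof}
There are $O(1)$ isomorphism types. Fix one, with vertex set $[j]$ and edges $g_1,\dots,g_h$, and consider the injections $\phi:[j]\to V(H)$ with $\phi(g_i)\in F$ for all $i$.

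For $x\notin g_i$, the number of such maps with prescribed values on $g_i+x$ is at most some $M_i=O(\Lambda^{r}q^{j-|g_i|-1})$. Indeed, embed the other edges one at a time. Each meets $g_i$, so by (\ref{eq:Fdeg}) an edge with $b$ vertices not yet embedded can be embedded in $O(\Lambda q^b)$ ways.

Whenever, for some $i$, a restriction $\phi|_{g_i}$ is shared by at most $jkrM_i$ remaining maps, delete all those maps. By (\ref{eq:Fdeg}) there are $O(\Lambda nq^{|g_i|-1})$ restrictions to $g_i$, so $O(\Lambda^{r+1}nq^{j-2})$ maps are deleted in total. It suffices to show that no map survives. Suppose otherwise. Then the following holds for each $S=g_i$:
\begin{itemize}
\item[$(*)$] for every surviving $\phi$ and every set $U$ of at most $kr$ vertices, some surviving $\psi$ agrees with $\phi$ on $S$ and maps $[j]\setminus S$ outside $U$.
\end{itemize}
Applying $(*)$ successively to several edges, with the same $U$, shows that it also holds when $S$ is an intersection of some of the $g_i$.

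Let $S_1=g_1$, $S_2=g_2$ and $S_3=g_3\cap\dots\cap g_h$. By minimality, these sets are pairwise intersecting, and they have no common vertex. Fix one vertex in each pairwise intersection; these three vertices are distinct. For surviving $\phi$, call $\phi(S_i)$ a {\em piece}, and call the images of the two fixed vertices of $S_i$ its {\em ends}. The three pieces of one map form a non-trivial Berge triangle, joined at their ends.

Suppose we have a non-trivial Berge cycle of length less than $k$, made of pieces joined at their ends. Take one of its pieces $\phi(S_i)$, and apply $(*)$ with $S=S_i$ and $U$ the union of the pieces. Replace $\phi(S_i)$ by the other two pieces of $\psi$. These two pieces meet only outside $U$, so we obtain a non-trivial Berge cycle that is longer by one. Continue up to length $k$. Finally, use $(*)$ to enlarge each piece of the form $\phi(S_3)$ to an edge $\psi(g_3)$, adding only new vertices each time. This gives a non-trivial Berge $k$-cycle in $F$, a contradiction.
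\end{proof}

We now remove the obstructions by random sampling, in the manner of Duke, Lefmann and R\"odl~\cite{DLR}.

\begin{lem}\label{lem:dense}
If $c_0$ is small enough in terms of $r$, then $|H'|\ge\Lambda q^{r-1}n/(2r)$.
\end{lem}

\begin{proof}
Suppose not. Then the set $W$ of vertices with $d_{H'}(v)<\Lambda q^{r-1}$ has size at least $n/2$. Every edge of $H'$ belongs to $F$, and by maximality every other edge of $H[W]$ contains an edge of $F$. Hence $\alpha(F[W])\le\alpha(H)$.

Let $\epsilon=1/(2r(r+1))$ and $\theta=q^{\epsilon-1}$. Choose a uniformly random set $W'\subset W$ of size $\lceil\theta n\rceil$. It contains any given $j$-set with probability at most $(4\theta)^j$. An obstruction has $j\le r(r+1)$ vertices, so $\theta^jq^{j-2}\le\theta q^{-1/2}$. By Lemma~\ref{lem:obs}, the expected number of obstructions in $W'$ is $O(\Lambda^{r+1}q^{-1/2}\theta n)$. Also, by (\ref{eq:Fdeg}),
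\[ \E\sum_{f\in F[W']}q^{-\epsilon|f|}\le\sum_{f\in F}(4/q)^{|f|}\le r8^r\Lambda n/q. \]
By Markov's inequality, we can fix $W'$ so that it contains at most $\theta n/2$ obstructions and the sum is at most $2r8^r\Lambda n/q$. Delete a vertex from each obstruction. This leaves a set $W''$ of size at least $\theta n/2$ such that $F[W'']$ is Helly.

Let $m=\lfloor n/q\rfloor$. Then $m\ge A\alpha(H)\ge A\alpha(F[W''])$ and $|W''|/m\ge q^\epsilon/2\ge A$. Theorem~\ref{thm:helly} gives
\[ \frac mA\log\frac{q^\epsilon}{2}\le\sum_{f\in F[W'']}\Bigl(\frac m{|W''|}\Bigr)^{|f|}\le 2^r\cdot 2r8^r\Lambda\frac nq\le4r16^rc_0\,m\log q. \]
This is false when $c_0$ is small and $q$ is large.
\end{proof}

\begin{lem}\label{lem:T}
$H$ has an $r$-partite subgraph $T$, with parts $V_1,\dots,V_r$, such that $|T|=\Omega(Qn)$, all degrees are at most $Q$, all codegrees are at most $q$, and all pairs in $V_1\times V_2$ have codegree at most one.
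\end{lem}

\begin{proof}
We claim that every non-empty subgraph of $H'$ has a pair whose codegree is between $1$ and $krq^{r-3}$. Suppose some subgraph has none. By (\ref{eq:caps}), each triple lies in at most $q^{r-3}$ edges. So every pair covered by this subgraph lies in one of its edges that avoids any $kr$ prescribed other vertices. Start with a triangle inside an edge, and repeatedly replace a pair $xy$ by $xz$ and $zy$, where $z$ is a new vertex in an edge through $xy$. This gives a $k$-cycle of covered pairs. It extends greedily to a loose $k$-cycle, a contradiction.

By repeatedly removing all edges through such a pair, we assign to each $e\in H'$ a pair $\pi(e)\subset e$, with no pair used more than $krq^{r-3}$ times. Let $T_0$ be a maximal subgraph of $H'$ on which $\pi$ is injective, all degrees are at most $Q$, and all codegrees are at most $q$. Every $e\in H'$ has $\pi(e)\in\pi(T_0)$, or contains a vertex of degree $Q$ in $T_0$, or contains a pair of codegree $q$ in $T_0$. By (\ref{eq:caps}),
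\[ |H'|\le|T_0|\,krq^{r-3}+\frac{r|T_0|}{Q}\,\Lambda q^{r-1}+\frac{r^2|T_0|}{q}\,q^{r-2}=O(q^{r-3}|T_0|). \]
Lemma~\ref{lem:dense} now gives $|T_0|=\Omega(Qn)$. Partition the vertices into $r$ parts at random, and keep the edges $e\in T_0$ that meet every part and have $\pi(e)\subset V_1\cup V_2$. Each edge is kept with probability at least $r^{-r}$, so some partition gives the required $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $\ell=\lfloor k/2\rfloor$. We grow a tree of depth $\ell$ in $T$ whose levels expand by a factor $\Omega(Q)$. This follows the breadth-first approach of Bondy and Simonovits~\cite{BS}; see~\cite{CGJ,M} for other hypergraph versions. We first refine $T$. Let $G$ be the graph of pairs in $V_1\times V_2$ covered by $T$. Its edges correspond bijectively to those of $T$, so every cycle of $G$ gives a Berge cycle of $T$.

\begin{lem}\label{lem:cases}
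After passing to a non-empty subgraph, we may assume that $T$ has minimum degree at least $\delta Q$, where $\delta=\delta(r,k)>0$, and that one of the following holds:
\begin{enumerate}
\item[(a)] no $2\ell$-cycle of $G$ gives a non-trivial Berge cycle;
\item[(b)] $k$ is odd, and no two edges of $T$ share two vertices in $V_1\cup V_2\cup V_3$.
\end{enumerate}
\end{lem}

\begin{proof}
Both properties pass to subgraphs. So it is enough to obtain one of them with $\Omega(Qn)$ edges, and then to delete vertices of small degree. If $k$ is even, (a) already holds.

Let $k$ be odd. Call an edge $e$, with vertices $v_i\in V_i$, {\em thick} if $v_1v_3$ or $v_2v_3$ has codegree at least $k$ in $T$. Suppose a $2\ell$-cycle of $G$ gives a non-trivial Berge cycle containing a thick edge $e$, where, say, $v_1v_3$ has codegree at least $k$. Choose an edge $e'$ through $v_1v_3$ that is not in the cycle, and replace $v_1,e,v_2$ by $v_1,e',v_3,e,v_2$. This is a non-trivial Berge $k$-cycle, a contradiction. Hence the thick edges satisfy (a).

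An edge that is not thick shares two vertices of $V_1\cup V_2\cup V_3$ with fewer than $2k$ other edges. So we can greedily select a $1/(2k)$ fraction of these edges satisfying (b). One of the two subgraphs has $\Omega(Qn)$ edges.
\end{proof}

The next lemma lets us choose where a path returns to a tree. In a rooted tree, $x$ is {\em below} $w$ if $w$ lies on the path from $x$ to the root; we allow $x=w$.

\begin{lem}\label{lem:bundle}
Let $X$ be the set of vertices at depth $i\le k$ in a rooted tree. Let $\Gamma$ be a bipartite graph with parts $X$ and $Y$ and more than $k^4(|X|+|Y|)$ edges. Then there are a tree vertex $w$ of depth less than $i$ and a non-empty subgraph $P\subset\Gamma$ of minimum degree at least $k$ such that
\begin{enumerate}
\item all vertices of $X\cap V(P)$ are below $w$;
\item for every $y\in Y\cap V(P)$ and every child $w'$ of $w$, at least $k$ neighbors of $y$ in $P$ are not below $w'$.
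\end{enumerate}
\end{lem}

\begin{proof}
For $w$ of depth less than $i$, call a non-empty set $S\subset X$ a {\em bundle with apex $w$} if all its elements are below $w$ and, for each child $w'$ of $w$, at least $k$ of them are not below $w'$.

Every set of $k^2$ elements of $X$ contains a bundle. To see this, start at the root. If the elements below the current vertex do not form a bundle with that apex, we can move to a child and lose at most $k-1$ of them. We cannot reach depth $i$, since at least $k$ elements would then be below a single vertex of $X$.

Split each neighborhood $N_\Gamma(y)$ into disjoint bundles of size at most $k^2$ and a remainder of size less than $k^2$. Each bundle is recorded with its apex and its owner $y$. There are at least $|\Gamma|/k^2-|Y|>k^2|X|$ bundles. Whenever some $x$ lies in fewer than $k$ remaining bundles with a given apex, delete those bundles. Each $x$ has at most $k$ possible apexes, so at most $k^2|X|$ bundles are deleted.

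Let $w$ be the apex of a surviving bundle, and let $P$ join every surviving bundle with apex $w$ to its owner. Bundles with a common element have different owners, so $P$ has the required properties.
\end{proof}

\begin{lem}\label{lem:tree}
There is a rooted tree on a subset of $V(T)$, with levels $X_0,\dots,X_\ell$, such that each level lies in one part of $T$ and $|X_\ell|=\Omega(Q^\ell)$. Moreover, there are distinct edges $e_x\in T$, one for each non-root vertex $x$, such that $e_x$ contains $x$ and its parent.
\end{lem}

\begin{proof}
Call $V_1,V_2$ the {\em permitted} parts in case (a) of Lemma~\ref{lem:cases}, and $V_1,V_2,V_3$ in case (b). Let $c=\delta/(8k^4)$, and let $X_0$ consist of one vertex of $V_1$. We construct the levels inside permitted parts so that $|X_{i+1}|\ge cQ|X_i|$.

Suppose $X_0,\dots,X_i$ are given, where $i<\ell$, and write $X=X_i$. Let $E$ be the set of edges $e\in T$ that contain a vertex $x\in X$, avoid $X_0\cup\dots\cup X_{i-1}$, and, if $i\ge1$, satisfy $e\cap e_x=\{x\}$. No edge of $E$ has been used in the tree. The earlier levels have $O(|X|/Q)$ vertices in total, degrees are at most $Q$, and codegrees are at most $q$. Hence
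\begin{equation}\label{eq:Elow}
|E|\ge(\delta Q-rq-O(1))|X|\ge\delta Q|X|/2.
\end{equation}
Let $Y$ and $Z$ be the sets of vertices covered by $E$ in the permitted parts not containing $X$, with $Z=\emptyset$ in case (a). They are disjoint from the tree. We claim that
\begin{equation}\label{eq:Eup}
|E|\le k^4(|X|+|Y|)+|Z|.
\end{equation}
By (\ref{eq:Elow}) and (\ref{eq:Eup}), the larger of $Y$ and $Z$ has size at least $cQ|X|$, and we take it as $X_{i+1}$. For each of its vertices $y$, choose an edge $e_y\in E$ containing $y$, and let the vertex of $e_y$ in $X$ be the parent of $y$. These edges are distinct because $X_{i+1}$ lies in one part.

It remains to prove (\ref{eq:Eup}). Suppose it fails. Set aside the at most $|Z|$ edges having a vertex in $Z$ that lies in no other edge of $E$. The remaining edges cover distinct pairs of $X\times Y$, and these pairs form a graph $\Gamma$ to which Lemma~\ref{lem:bundle} applies. Take $w$ and $P$ from that lemma, and an edge $x_1y_1$ of $P$ with $x_1\in X$.

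\medskip

{\bf Case (a).} Let $w\in X_{i-j}$, so that $1\le j<\ell$, and let $m=\ell-j$. Greedily choose a path $x_1y_1x_2\dots y_mx_{m+1}$ in $P$ such that $x_1$ and $x_{m+1}$ are below different children of $w$. The tree path between them has length $2j$, so we obtain a $2\ell$-cycle of $G$. The edge of $E$ through $x_1y_1$ meets $e_{x_1}$ only in $x_1$, and $x_1\notin e_{x_{m+1}}$. So the Berge cycle is non-trivial, contrary to (a).

\medskip

{\bf Case (b).} Let $e\in E$ be the edge through $x_1y_1$, and let $z$ be its vertex in $Z$. There is another edge $e'\in E$ containing $z$. Its vertex $x_0\in X$ differs from $x_1$ by (b). Let $u\in X_{i-j}$ be the lowest common ancestor of $x_0$ and $w$, so that $1\le j<\ell$, and let $m=\ell-j$.

Greedily choose a path $x_1y_1x_2\dots y_mx_{m+1}$ in $P$ that avoids $x_0$. If $u=w$, choose its last vertex so that $x_0$ and $x_{m+1}$ are below different children of $w$. In either event, $u$ is the lowest common ancestor of $x_0$ and $x_{m+1}$. Now
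\[ x_0,\ z,\ y_1,\ x_2,\ \dots,\ y_m,\ x_{m+1} \]
is the vertex sequence of a Berge path of length $2m+1$ in $E$, whose first two edges are $e'$ and $e$. With the tree path it forms a Berge cycle of length $2m+1+2j=k$. This cycle is non-trivial, because $e'\cap e_{x_0}=\{x_0\}$ and $x_0\notin e_{x_{m+1}}$. This contradiction proves (\ref{eq:Eup}).
\end{proof}

For odd $k$ we also color the last level. We use the monotone path argument of Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS}, with the ordered chains of Pluh\'ar~\cite{P} in place of paths.

\begin{lem}\label{lem:odd}
If $k$ is odd, then $\alpha(H)\ge|X_\ell|/(k-2)$.
\end{lem}

\begin{proof}
Order $X_\ell$ so that the vertices below any tree vertex form an interval. A {\em chain} is a sequence $f_1,\dots,f_m$ of edges of $H[X_\ell]$ with $\max f_i=\min f_{i+1}$. Color each $x\in X_\ell$ by the greatest length of a chain with $\max f_m=x$, or by $0$ if there is none. The last vertex of an edge has a larger color than the first, so the color classes are independent. It suffices to show that there is no chain of length $k-2$.

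Suppose there is one, and write $x_{i-1}=\min f_i$ and $x_i=\max f_i$. Let $w\in X_{\ell-j}$ be the lowest common ancestor of $x_0,\dots,x_{k-2}$, where $1\le j\le\ell$. Some $x_{i-1}$ and $x_i$ are below different children of $w$. As $1\le k-2j\le k-2$, we can choose $0\le a<i\le b\le k-2$ with $b-a=k-2j$. By the choice of the order, $x_a$ and $x_b$ are also below different children of $w$. So $f_{a+1},\dots,f_b$ and the tree path between $x_a$ and $x_b$ form a Berge $k$-cycle. Since $e_x\cap X_\ell=\{x\}$ for $x\in X_\ell$, we have $e_{x_a}\cap e_{x_b}\cap f_b=\emptyset$. The cycle is non-trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $H$ be an $n$-vertex $\B_k^r$-free $r$-graph with $\alpha(H)<t$, and define $q$ by (\ref{eq:q}). Then $n<A(q+1)t$. If $q$ is at most a constant, then $n=O(t)$ and we are done. Otherwise Lemma~\ref{lem:tree} gives
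\[ |X_\ell|=\Omega\bigl(q^{2\ell}(\log q)^\ell\bigr). \]
If $k=2\ell$, we use $|X_\ell|\le n=O(qt)$. If $k=2\ell+1$, we use $|X_\ell|=O(t)$, from Lemma~\ref{lem:odd}. In both cases
\[ q^{k-1}(\log q)^\ell=O(t). \]
Hence $q=O\bigl((t/(\log t)^\ell)^{1/(k-1)}\bigr)$, and $n=O(qt)=O\bigl((t^k/(\log t)^\ell)^{1/(k-1)}\bigr)$, as required.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Theorems~\ref{thm:upper} and~\ref{thm:four}, with the lower bounds from generalized polygons in~\cite{NV}, give $R(t,\B_k^r)=t^{k/(k-1)+o(1)}$ for $k\in\{3,4,5\}$ and all $r\ge3$. For $k\ge6$ the matching lower bound is still conditional. To extend Section~\ref{sec:four}, one would want a geometry with $q^k$ points whose short cycles satisfy relations like those in Lemma~\ref{lem:oct}. We do not know of one for $k=6$.

\item We have not proved unconditionally that the power of $\log t$ in Theorem~\ref{thm:upper} is optimal. For $k=5$, the lower bound of~\cite{NV} and our upper bound differ by a factor of order $(\log t)^{3/4}$.

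\item The proof of Theorem~\ref{thm:upper} uses Berge cycles that need not be loose, both in Lemma~\ref{lem:obs} and in Section~\ref{sec:upper}. It would be interesting to know whether the same bound, including the logarithm, holds for $R(t,C_k^r)$.
\end{itemize}

\end{document}
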